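\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Sharp fractional regularity for conservation laws\\
with degenerate convex discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fractional $BV$ regularity, at every positive time, of entropy
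solutions of a scalar conservation law whose flux is a convex function $f$ for
$x>0$ and a convex function $g$ for $x<0$, with power-law degeneracies $p$ and
$q$. Bounded data are regularized in $BV^{\min(1/p,1/q)}$, exactly as if there
were no interface. For $\min f<\min g$, the exponent obtained by Ghoshal, Junca
and Parmar was $1/(p(q+1))$, or $\min(1/p,1/(q+1))$ for a restricted class of
fluxes. For data in $BV^s$ the interface can cause a loss. The optimal exponent
on the side $x<0$ is
\[
\min\Big\{\max(s,1/q),\ \frac{1+\max(s,1/p,1/q)}{q+1}\Big\},
\]
and for $C^2$ fluxes we decide, for all $p,q,s$, whether it is attained. The
loss disappears for $C^\infty$ fluxes and for power laws. These results
contradict some blow-up examples in the literature.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the regularity of solutions of the problem
\begin{equation}\label{eq}
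\begin{cases}
u_t+f(u)_x=0,& x>0,\ t>0,\\
u_t+g(u)_x=0,& x<0,\ t>0,\\
u(x,0)=u_0(x),& x\in\R.
\end{cases}
\end{equation}
Here $u_0\in L^\infty(\R)$, and $f,g\in C^1(\R)$ are strictly convex, with minima
at $\theta_f$ and $\theta_g$. Equations of this type describe, for instance,
traffic on a road whose condition changes abruptly \cite{Mochon} and continuous
sedimentation \cite{Diehl}. We write $F(x,u)=f(u)$ for $x>0$ and $F(x,u)=g(u)$
for $x<0$.

\begin{definition}[\textbf{Weak solution}]
A weak solution of \eqref{eq} is a bounded function
$u\in C([0,T];L^1_{loc}(\R))$ such that $u(\cdot,0)=u_0$ and $u_t+F(x,u)_x=0$ in
the sense of distributions.
\end{definition}

Uniqueness requires a condition at the interface $x=0$. It depends on the choice
of a level $\ell\ge\max(\min f,\min g)$.

\begin{definition}[\textbf{Entropy solution}, \cite{Kyoto,AMG1}]\label{def:ent}
A weak solution is an entropy solution if it satisfies the Kru\v zkov
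inequalities in $x>0$ and in $x<0$, and if for almost every $t$ the traces
$u^\pm(t)=u(0\pm,t)$ exist and satisfy
\begin{equation}\label{iec}
f(u^+)=g(u^-)\ge\ell,\qquad
f(u^+)>\ell\ \Longrightarrow\ \big(f'(u^+)<0\ \text{ or }\ g'(u^-)>0\big).
\end{equation}
\end{definition}

For the \emph{critical} level $\ell=\max(\min f,\min g)$ this is the notion of
Adimurthi and Veerappa Gowda \cite{Kyoto}, which is the one used in \cite{GJP}.
In general it is the $(A,B)$-entropy solution with $g(A)=f(B)=\ell$; see
\cite[Section 2.1]{AT} for the form \eqref{iec}. Entropy solutions exist, are
unique, and are bounded in terms of $f$, $g$, $\ell$ and $\|u_0\|_\infty$
\cite{Kyoto,AMG1,AMG2}.

\subsection*{Structure of the paper}
Sections \ref{sec:smooth} and \ref{sec:prev} review earlier work, and Section
\ref{sec:quest} lists the questions it leaves. The results are stated in Section
\ref{sec:main}. Section \ref{sec:prelim} derives the structure of the solution
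from Definition \ref{def:ent}. The regularity theorems are proved in Section
\ref{sec:proofs} and their optimality in Section \ref{sec:examples}. Three
appendices contain elementary tools.

\subsection{Optimal regularity in $BV^s$ without an interface}\label{sec:smooth}

\begin{definition}[$BV^s$, see \cite{BGJ}]
For $0<s\le1$ and a real function $w$ on a set $X\subset\R$, let
\[
TV^s(w,X)=\sup\Big\{\sum_{i=1}^n|w(x_i)-w(x_{i-1})|^{1/s}:\
x_0<\dots<x_n\text{ in }X\Big\}.
\]
The space $BV^s(X)$ consists of the functions for which this is finite. We set
$BV^0=L^\infty$ and $TV^0=0$.
\end{definition}

Two simple facts will be used without comment. Suppose $|w|\le S$. If
$0<s'\le s$, then $TV^{s'}\le(2S)^{1/s'-1/s}TV^s$. If $X_1$ lies to the left of
$X_2$, then $TV^s(w,X_1\cup X_2)\le TV^s(w,X_1)+TV^s(w,X_2)+(2S)^{1/s}$.

When $f=g$ is uniformly convex, bounded data become $BV_{loc}$ at once
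\cite{Lax,Oleinik}. For a convex flux with degeneracy $p$ in the sense of
\eqref{nd} below, Bourdarias, Gisclon and Junca \cite{BGJ} proved a smoothing
effect in $BV^{1/p}$, as well as the propagation of $BV^s$. Data in $BV^s$ thus
give the exponent $\max(s,1/p)$. For optimality see \cite{CJ,GGJJ}.

\subsection{Earlier results for discontinuous flux}\label{sec:prev}

For non-critical levels, $BV$ bounds near the interface were obtained in
\cite{ADGG,G15,G16} under various assumptions on the data and the fluxes. For
uniformly convex fluxes and all levels, Ancona and Talamini \cite{AT} bounded the
total variation of $F(\cdot,u(\cdot,t))$.

The difficult case is the critical one with different minima, say
$\min f<\min g=\ell$. Let $f_-^{-1}$ and $g_-^{-1}$ be the inverses of the
decreasing branches of $f$ and $g$. A wave that crosses the interface from right
to left is transformed by the singular map $g_-^{-1}\circ f$. If $g$ has
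degeneracy $q$, this map is in general only H\"older continuous, with exponent
\[
\gamma=\frac1{q+1}.
\]
Blow-up of the total variation for $BV$ data was reported in \cite{ADGG,G15}.
Ghoshal, Junca and Parmar \cite{GJP} then proved that data in $BV^s$,
$0\le s<1$, give solutions with exponent $\gamma\max(s,1/p)$. For
\emph{restricted} fluxes, meaning that $f''$ and $g''$ vanish at most at
$\theta_f$ and $\theta_g$, they obtained $\min\{\gamma,\max(s,1/p)\}$. They also
presented an example intended to show that $\gamma$ cannot be exceeded. In
\cite{GJP2} they recovered the exponent $\min(1/p,1/q)$ for bounded data under
the assumption $\min f=\min g$, which they regarded as necessary.

\subsection{Questions on the optimal exponent}\label{sec:quest}

\begin{question}\label{q1}
What is the optimal smoothing effect for bounded data? Does it depend on the
minima of the fluxes, or on whether the fluxes are restricted?
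\end{question}

\begin{question}\label{q2}
What is the optimal exponent for data in $BV^s$, and is it attained?
\end{question}

\begin{question}\label{q3}
Is $BV^s$ regularity propagated for smooth fluxes, or for power laws?
\end{question}

\section{Main Results}\label{sec:main}

We assume throughout the non-degeneracy condition of \cite{BGJ,GJP}. There are
$p,q\ge1$ such that, on every compact interval and for some $c>0$,
\begin{equation}\label{nd}
|f'(\xi)-f'(\xi')|\ge c|\xi-\xi'|^p,\qquad |g'(\xi)-g'(\xi')|\ge c|\xi-\xi'|^q.
\end{equation}
Unless otherwise stated, the fluxes are only $C^1$, and their minima and the
level $\ell$ are arbitrary. We denote by $u$ the entropy solution, and fix
$S\ge\max(\|u\|_\infty,|\theta_f|,|\theta_g|)$. In the estimates of this section,
$C$ depends only on $f$, $g$, $S$ and the exponents. Variations of $u(\cdot,t)$
refer to its right-continuous representative.

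The first theorem answers Question \ref{q1}.

\begin{theorem}[\textbf{Optimal smoothing effect for $L^\infty$ initial data}]
\label{th:linf}
Let $u_0\in L^\infty(\R)$ and $s_0=\min(1/p,1/q)$. Then, for all $t>0$ and $M>0$,
\[
TV^{s_0}\big(u(\cdot,t),(-M,M)\big)\le C\Big(1+\frac Mt\Big).
\]
\end{theorem}

The finer results are stated on the side $x<0$. The reflection
\begin{equation}\label{refl}
u(x,t)\longmapsto -u(-x,t)
\end{equation}
replaces $(f,g)$ by $(g(-\,\cdot),f(-\,\cdot))$ and preserves \eqref{iec}, so it
gives the corresponding results for $x>0$. For $s\in[0,1]$ put
\[
s_f=\max(s,1/p),\qquad s_g=\max(s,1/q),\qquad
s_-=\min\Big\{s_g,\ \frac{1+\max(s,1/p,1/q)}{q+1}\Big\}.
\]
The numbers $s_f$ and $s_g$ are the exponents that the two sides would have
without the interface. Note that $1/q\le s_-\le s_g$.

\begin{theorem}[\textbf{Regularity on one side for $BV^s$ initial data}]
\label{th:side}
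Let $u_0\in BV^s(\R)$ with $0\le s\le1$, and let $t,M>0$.
\begin{enumerate}
\item For every $0<s'<s_-$,
\begin{equation}\label{est}
TV^{s'}\big(u(\cdot,t),(-M,0)\big)\le C\Big(1+\frac Mt+TV^s(u_0)\Big).
\end{equation}
\item If $1/p\ge\max(s,1/q)$, then \eqref{est} also holds for $s'=s_-$.
\item If $s=1/q>1/p$ and $g\in C^2$, then $u(\cdot,t)\in BV^{s_-}(-M,0)$.
\end{enumerate}
\end{theorem}

A loss of the initial regularity requires $g$ to be irregular near its minimum.
Consider the following condition, for some $\kappa\in(0,1]$ and $\delta_0>0$:
\begin{equation}\label{reg}
y\longmapsto y^{-\kappa}|g'(\theta_g-y)|\quad\text{is non-decreasing on }
(0,\delta_0].
\end{equation}
Power laws satisfy \eqref{reg}. So does every $g$ that is $C^\infty$ near
$\theta_g$. Indeed, by \eqref{nd}, $g'$ then vanishes at $\theta_g$ to a finite
order $n\ge1$, and $\kappa=1/2$ works. The next theorem therefore answers
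Question \ref{q3}.

\begin{theorem}[\textbf{Propagation without loss}]\label{th:noloss}
Let $u_0\in BV^s(\R)$ with $0<s\le1$. If $\ell>\min g$, or if \eqref{reg} holds,
then $u(\cdot,t)\in BV^s(-\infty,0)$ for every $t>0$.
\end{theorem}

In the setting of \cite{GJP}, the two sides combine as follows.

\begin{corollary}[\textbf{Regularity across the interface}]\label{cor}
Let $f,g\in C^2$, $\min f<\min g=\ell$, $u_0\in BV^s(\R)$ and $t>0$. Put
\[
s_*=\min\{s_f,\ s_g,\ \gamma(1+s_f)\}.
\]
Then $u(\cdot,t)\in BV^{s'}_{loc}(\R)$ for all $0<s'<s_*$, and also for $s'=s_*$
if $s\le\max(1/p,1/q)$. For restricted fluxes, $u(\cdot,t)\in BV^{s'}_{loc}(\R)$
with $s'=\min\{s_f,s_g,2\gamma\}$.
\end{corollary}

The corresponding exponents in \cite[Theorems 2.1--2.4]{GJP} are $\gamma s_f$
and $\min\{s_f,\gamma\}$. Our last theorem completes the answer to Question
\ref{q2}. In particular, the endpoint fails for all $p,q,s$ not covered by parts
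2 and 3 of Theorem \ref{th:side}.

\begin{theorem}[\textbf{Blow-up of the critical semi-norms}]\label{th:sharp}
Let $p,q\ge1$ and $0\le s\le1$. There are $C^2$ fluxes satisfying \eqref{nd},
with $\min f<\min g=\ell$, a datum $u_0\in BV^s(\R)$ and $M>0$ such that
\[
u(\cdot,1)\notin BV^{s'}(-M,0)\qquad\text{for all }s'\in(s_-,1].
\]
If $s>\max(1/p,1/q)$ or $1/q>\max(s,1/p)$, this also holds for $s'=s_-$.
\end{theorem}

The same examples show that Theorem \ref{th:linf} and Corollary \ref{cor} are
optimal; see Remark \ref{rem:global}.

\begin{remark}[\textbf{Conflict with earlier examples}]\label{rem:conflict}
Theorem \ref{th:linf} contradicts \cite[Theorem 2.6]{GJP}, which asserts that for
$q=1$ a solution can fail to be in $BV^{1/(p+1)+\varepsilon}_{loc}$. The proof in
Section 5 of the arXiv version uses an increasing sequence $t_k\to1$ with
\[
1-t_{2k+1}=k^{\alpha-\beta}(1-t_{2k}),\qquad t_{2k+2}-t_{2k+1}=k^{-\lambda},
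\qquad\beta>\alpha.
\]
The first relation gives $1-t_{2k+1}=O((k!)^{\alpha-\beta})$, and the second
gives $1-t_{2k+1}\ge k^{-\lambda}$. Hence no such sequence exists.

Theorem \ref{th:linf} is also incompatible with the blow-up examples of
\cite{ADGG,G15}, in so far as they concern uniformly convex fluxes. We have not
examined those constructions. The conclusion that some convex fluxes turn $BV$
data into a profile of infinite variation remains true, by Theorem
\ref{th:sharp} with $s=1<q$. Because of this conflict, our proofs start from
Definition \ref{def:ent} and use no earlier regularity result for \eqref{eq}.
\end{remark}

The estimates of \cite{GJP} bound the incoming trace and then apply the singular
map. But many oscillations of the outgoing trace are absorbed by shocks before
time $t$. Those that survive obey two constraints. The incoming characteristics
do not cross, which limits the decrease of the flux through the interface. The
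outgoing characteristics do not cross, which limits its increase. Every complete
oscillation is subject to both. In the product of the two constraints the small
outgoing speed cancels; this is inequality \eqref{key}.

\section{Preliminaries}\label{sec:prelim}

The structure described in this section is essentially known. It goes back to the
explicit formulas of \cite{Kyoto,AMG2}. The monotonicity properties \eqref{mono}
also underlie the descriptions of attainable profiles in \cite{AG,AC,AT}. We give
a direct proof. It uses only Kru\v zkov's local uniqueness theorem \cite{Kruzkov}
and the Hopf--Lax formula for a single convex flux \cite{Lax,BGJ}.

Let $\Lambda$ be the maximum of $|f'|$ and $|g'|$ on $[-S,S]$. After changing the
fluxes outside $[-S,S]$, we may assume that they grow superlinearly. Their
Legendre transforms are then $C^1$ and strictly convex. Let $V$ be a Lipschitz
function with $V_x=u$ and $V_t=-F(x,u)$. Let $D_t$ be the set of $x\ne0$ at which
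$V_x(x,t)$ exists, and set $u(x,t)=V_x(x,t)$ there. For every $t$ this set has
full measure. It suffices to estimate variations on $D_t$, because the bounds
pass to right limits.

A \emph{side} is one of the closed half-strips $x\ge0$ and $x\le0$, and $F$ now
denotes its flux. For two points of one side with $t'<t$,
\begin{equation}\label{young}
V(x,t)-V(x',t')\le(t-t')F^*\Big(\frac{x-x'}{t-t'}\Big).
\end{equation}
This follows from Young's inequality on almost every segment, and then on every
segment by continuity. If equality holds, we call the segment a
\emph{characteristic} of that side, starting at $(x',t')$ and ending at $(x,t)$.
Its \emph{state} is the number $\xi$ with $F'(\xi)=(x-x')/(t-t')$.

Move one endpoint $P$ of a characteristic by a vector $d=(d_1,d_2)$, staying in
the same side. Differentiating the right-hand side of \eqref{young} gives
\begin{align}
V(P+d)-V(P)&\le \xi d_1-F(\xi)d_2+o(|d|)
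&&\text{if $P$ is the end point,}\label{end}\\
V(P+d)-V(P)&\ge \xi d_1-F(\xi)d_2+o(|d|)
&&\text{if $P$ is the starting point.}\label{start}
\end{align}

\begin{lemma}[Characteristics]\label{lem:char}\hfill
\begin{enumerate}
\item Two characteristics of the same side with different slopes can meet only
at a common starting point or at a common end point.
\item All states lie in $[-S,S]$. If $t>0$ and $x\in D_t$, then $(x,t)$ is the
end point of a characteristic with state $u(x,t)$ that starts on the initial line
or on the interface.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{young}, a subsegment of a characteristic is a characteristic. Suppose
that one characteristic ends where another one of the same side starts. Then they
have the same slope, since otherwise the strict convexity of $F^*$ contradicts
\eqref{young} for the two outer endpoints. This proves part 1.

A vertical characteristic has state $\theta_f$ or $\theta_g$. For any other one,
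\eqref{end} at an interior point gives $|\xi|\le S$.

Let $x\neq0$ and let $\delta>0$ be small. By local uniqueness, in a small
trapezoid below $(x,t)$ the function $u$ is the Kru\v zkov solution with the
single flux $F$ and datum $u(\cdot,t-\delta)$. The Hopf--Lax formula gives
\[
V(x,t)=\min_{|x'-x|\le\Lambda\delta}
\Big\{V(x',t-\delta)+\delta F^*\Big(\frac{x-x'}\delta\Big)\Big\}.
\]
Thus a characteristic ends at every point with $x\ne0$ and $t>0$. By part 1 and
the continuity of $V$, it extends backward as a straight characteristic until it
meets the initial line or the interface. If $x\in D_t$, its state is $u(x,t)$ by
\eqref{end}.
\end{proof}

Let $\I$ be the set of $t\in(0,T]$ such that a characteristic, of either side,
joins the initial line to $(0,t)$. Slopes are bounded, so $\I$ is closed in
$(0,T]$.

\begin{lemma}[The potential on the interface]\label{lem:H}
The function $H(t)=V(0,t)+\ell t$ is non-increasing. It is constant on every
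interval disjoint from $\I$.
\end{lemma}

\begin{proof}
The function $H$ is Lipschitz, and $H'=\ell-f(u^+)\le0$ almost everywhere.
Consider a time $t$ at which \eqref{iec} holds and $f(u^+)>\ell$. If
$f'(u^+)<0$, there are points $x_n\in D_t$ with $x_n\downarrow0$ whose
characteristics have negative slope. These characteristics start on the initial
line, and passing to the limit gives $t\in\I$. The case $g'(u^-)>0$ is symmetric.
Hence $H'=0$ almost everywhere outside $\I$.
\end{proof}

We write a state leaving the interface to the left as $\theta_g-y$, with $y\ge0$,
and put
\begin{equation}\label{abv}
b(y)=-g'(\theta_g-y),\qquad v(y)=f_-^{-1}\big(g(\theta_g-y)\big),\qquad
a(y)=-f'(v(y)).
\end{equation}
The last two functions are used only where $g(\theta_g-y)\ge\ell$. Thus $v$ is
the incoming state, and $a$ and $b$ are the incoming and outgoing speeds. Both
speeds are non-negative and strictly increasing in $y$.

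\begin{proposition}[Structure of the solution]\label{prop:struct}
Fix $t>0$. The set $D_t\cap(-\infty,0)$ is the union of three possibly empty sets
$E_1,E_2,E$, ordered from left to right, with the following properties.
\begin{enumerate}
\item On $E_1$ we have $g'(u(x,t))=(x-z(x))/t$, where $z\le0$ is non-decreasing.
\item On $E_2$ the function $u(\cdot,t)$ is constant.
\item On $E$ we have $y:=\theta_g-u(\cdot,t)>0$, $g(u(\cdot,t))\ge\ell$ and
$|v(y)|\le S$. There is a non-decreasing function $\tau:E\to(0,t)$ such that
\begin{equation}\label{mono}
\tau\,a(y)\ \text{ is non-decreasing},\qquad
(t-\tau)\,b(y)\ \text{ is non-increasing}.
\end{equation}
\item If $u_0\in BV^s(\R)$ with $s>0$, then
\[
TV^s(v(y),E)\le TV^s(u_0),\qquad TV^s(u(\cdot,t),E_1)\le TV^s(u_0)+2(2S)^{1/s}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the three sets.}
Let $E_1$ consist of the points whose characteristic starts at a point $(z(x),0)$.
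For any other $x$, the characteristic starts at $(0,\tau(x))$ with
$0<\tau(x)<t$, and we call $x$ \emph{emitted}. By Lemma \ref{lem:char}, $E_1$
lies to the left of the emitted points, and $z$ and $\tau$ are non-decreasing. At
an emitted point $(t-\tau)b(y)=|x|$. This gives $y>0$ and the second half of
\eqref{mono}.

Let $x$ be emitted and put $w(x)=g(u(x,t))$. By \eqref{start},
\begin{equation}\label{sub}
H(\tau(x)+\delta)-H(\tau(x))\ge(\ell-w(x))\delta+o(|\delta|).
\end{equation}
Lemma \ref{lem:H} then shows that $w(x)\ge\ell$, with equality if
$\tau(x)\notin\I$. Let $E$ be the set of emitted $x$ such that $w(x')>\ell$ for
some emitted $x'\le x$. The remaining emitted points form $E_2$, and there
$u(\cdot,t)=g_-^{-1}(\ell)$.

\emph{Step 2: the incoming characteristic.}
Let $x\in E$, with $x'$ as above. Then $\tau(x')\in\I$, so
\[
\hat\tau(x)=\max\big(\I\cap(0,\tau(x)]\big)
\]
is well defined and at least $\tau(x')$. The function $\hat\tau$ is
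non-decreasing, and $\hat\tau=\tau$ wherever $w>\ell$.

Take any characteristic from the initial line to $(0,\hat\tau(x))$. If it belonged
to the left side, its slope would be non-negative. It would then meet the
characteristic of $x'$, whose slope is negative, at a time in
$[\tau(x'),\hat\tau(x)]\subset(0,t)$. Lemma \ref{lem:char} forbids this. So it
belongs to the right side, and its state $\xi$ satisfies $f'(\xi)\le0$. By
\eqref{end},
\begin{equation}\label{super}
H(\hat\tau(x)+\delta)-H(\hat\tau(x))\le(\ell-f(\xi))\delta+o(|\delta|).
\end{equation}
If $\hat\tau(x)=\tau(x)$, then \eqref{sub} and \eqref{super} give $f(\xi)=w(x)$.
If $\hat\tau(x)<\tau(x)$, then $w(x)=\ell$, and $H$ has a local minimum at
$\hat\tau(x)$ by Lemma \ref{lem:H}. In that case \eqref{super} gives
$f(\xi)=\ell$. In both cases $\xi=v(y(x))$. The characteristic is therefore
unique, and it starts at
\[
z(x)=\hat\tau(x)\,a(y(x)).
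\]
By this uniqueness and Lemma \ref{lem:char}, $z$ is non-decreasing on $E$.
Moreover $z(x)\ge z(x')>0$, because $w(x')>\min f$.

Now take $x_1<x_2$ in $E$, and use subscripts for values at these points. If
$y_1\le y_2$, then clearly $\tau_1a_1\le\tau_2a_2$. If $y_1>y_2$, then
$w_1>\ell$, and so $\tau_1a_1=z_1\le z_2\le\tau_2a_2$. This proves \eqref{mono}.

\emph{Step 3: the initial variation.}
If a characteristic with state $\xi$ starts at $(z,0)$ with $z\ne0$, then
\eqref{start} gives $u_0(z-)\le\xi\le u_0(z+)$. Take finitely many increasing
points, all in $E$ or all in $E_1\cap\{z<0\}$. We obtain feet $z_i$ and states
$\xi_i$ with
\[
z_i\le z_{i+1},\qquad u_0(z_i-)\le\xi_i\le u_0(z_i+),\qquad
\xi_i\le\xi_{i+1}\ \text{ if }z_i=z_{i+1}.
\]
The last property follows from $f'(\xi)=-z/\hat\tau$ on $E$ and from
$g'(\xi)=(x-z)/t$ on $E_1$. For fixed feet these constraints define a polytope,
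and the convex function $\sum|\xi_{i+1}-\xi_i|^{1/s}$ is largest at a vertex. At a
vertex the $\xi_i$ are one-sided limits of $u_0$, taken in their natural order. So
the sum is at most $TV^s(u_0)$. Finally, $u(\cdot,t)$ is monotone on
$E_1\cap\{z=0\}$. Part 4 follows.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

Fix $t>0$. The main task is to estimate the variation of $y$ on $E$. We replace
$\tau$ by $\tau/t\in(0,1)$ and put $\sigma=1-\tau$. For points $x_i<x_j$ of $E$,
\eqref{mono} gives
\begin{equation}\label{two}
a_i-a_j\le a_i\Big(1-\frac{\tau_i}{\tau_j}\Big)\le\Lambda\log\frac{\tau_j}{\tau_i},
\qquad
\log b_j-\log b_i\le\log\frac{\sigma_i}{\sigma_j}.
\end{equation}
Together with \eqref{holder} in Lemma \ref{lem:sing}, this yields
\begin{equation}\label{onesided}
(y_i-y_j)_+^{\,p(q+1)}\le C\log\frac1{\tau_i},\qquad
(y_j-y_i)_+^{\,q}\le C\log\frac1{\sigma_j}.
\end{equation}
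For a continuous monotone function $G$ and an interval $J$, we write $|G(J)|$ for
the length of the image of $J$.

\subsection{Estimates for waves that have crossed the interface}

\begin{proposition}\label{prop:main}\hfill
\begin{enumerate}
\item For $s'=\gamma(1+1/p)$ we have $TV^{s'}(y,E)\le C$.
\item For $0<s'<1/q$ we have $TV^{s'}(y,E)\le C$.
\item If $u_0\in BV^s(\R)$ with $s>0$, and $0<s'<\gamma(1+s)$, then
$TV^{s'}(y,E)\le C(1+TV^s(u_0))$.
\end{enumerate}
Condition \eqref{nd} for $f$ is needed here only on $[-S,f_-^{-1}(\ell)]$.
\end{proposition}

\begin{proof}
Take $x_0<\dots<x_n$ in $E$. Split the indices into blocks of consecutive
integers,
\[
B_k=\{i:\ 2^k\le\tau_i/\sigma_i<2^{k+1}\},\qquad k\in\mathbb Z.
\]
On a block, $\tau$ and $\sigma$ each vary by a factor of at most $2$. Moreover,
\begin{equation}\label{logs}
\log\frac1{\tau_i}\le2^{-k},\qquad\log\frac1{\sigma_i}\le2^{k+1}
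\qquad\text{for }i\in B_k.
\end{equation}

\emph{Step 1: oscillations of the blocks.}
In each non-empty block keep the first index, the last index, one where $y$ is
largest and one where $y$ is smallest. We claim that the resulting subsequence has
total variation at most $C$.

At most four of its steps start in $B_k$. By \eqref{onesided} and \eqref{logs},
each of them descends by at most $C2^{-k/(p(q+1))}$. So the total descent over the
blocks with $k\ge0$ is bounded. Likewise, at most four steps end in $B_k$, and
each of them ascends by at most $C2^{k/q}$. So the total ascent over the blocks
with $k<0$ is bounded. Since $0<y\le2S$, the claim follows.

In particular, the oscillations of $y$ on the blocks have sum at most $C$. So do
the steps joining one non-empty block to the next.

\emph{Step 2: the two constraints in a block.}
Apply Lemma \ref{lem:cross} to $(y_i)_{i\in B_k}$. Let $\mathcal J_k$ be the
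resulting family of intervals, counted with multiplicity, and put
$\Sigma_k(r)=\sum_{J\in\mathcal J_k}|J|^r$. By \eqref{cross1} and Step 1, for
every $r\ge1$,
\begin{equation}\label{reduce}
\sum_{i=1}^n|y_i-y_{i-1}|^r\le C+C\sum_{k\in\mathbb Z}\Sigma_k(r).
\end{equation}
Summing \eqref{two} over the steps of $B_k$ bounds the total descent of $a$ and
the total ascent of $\log b$. Hence \eqref{cross2} and \eqref{logs} give
\begin{equation}\label{budget}
\sum_{J\in\mathcal J_k}|v(J)|^p\le C\sum_{J\in\mathcal J_k}|a(J)|
\le C\min(1,2^{-k}),\qquad
\sum_{J\in\mathcal J_k}|(\log b)(J)|\le C\min(1,2^{k}).
\end{equation}

\emph{Step 3: summation.}
For $\mu\ge1$ put
\begin{equation}\label{rho}
\rho(\mu)=\frac{\mu(q+1)}{\mu+1}\ge1,\qquad\text{so that}\qquad
\frac1{\rho(\mu)}=\gamma\Big(1+\frac1\mu\Big).
\end{equation}
Raise \eqref{key} to the power $\mu/(\mu+1)$ and use H\"older's inequality. This
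gives
\begin{equation}\label{hold}
\Sigma_k(\rho(\mu))\le C\Big(\sum_{J\in\mathcal J_k}|v(J)|^\mu\Big)^{\frac1{\mu+1}}
\Big(\sum_{J\in\mathcal J_k}|(\log b)(J)|\Big)^{\frac\mu{\mu+1}}.
\end{equation}
With $\mu=p$, \eqref{budget} gives $\Sigma_k(\rho(p))\le C2^{-|k|/(p+1)}$. By
\eqref{reduce}, this proves part 1.

The same bound shows that $|J|\le C2^{-c|k|}$ for $J\in\mathcal J_k$, with $c>0$.
Also $\Sigma_k(q)\le C$, by \eqref{holder} and \eqref{budget}. Hence
$\Sigma_k(r)\le C2^{-c(r-q)|k|}$ for $r>q$, which proves part 2.

For part 3, recall that each $J$ is contained in the interval of the corresponding
step. Proposition \ref{prop:struct} therefore gives
$\sum_{J\in\mathcal J_k}|v(J)|^{1/s}\le TV^s(u_0)$. For $\mu>1/s$ we bound the
largest $|v(J)|$ by \eqref{budget}, and obtain
\[
\sum_{J\in\mathcal J_k}|v(J)|^\mu\le C\,TV^s(u_0)\,\min(1,2^{-k})^{(\mu-1/s)/p}.
\]
By \eqref{hold}, $\sum_k\Sigma_k(\rho(\mu))\le C\,TV^s(u_0)^{1/(\mu+1)}$. Since
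$\mu$ may be arbitrarily close to $1/s$, part 3 follows.
\end{proof}

\subsection{Smoothing effect for bounded data}

\begin{proof}[Proof of Theorem \ref{th:linf}]
On $E_1\cap(-M,0)$ the function $z$ is monotone, with values in
$[-M-\Lambda t,0]$. So $g'(u(\cdot,t))$ has variation at most $2M/t+\Lambda$
there. By \eqref{nd},
\begin{equation}\label{direct}
TV^{1/q}\big(u(\cdot,t),E_1\cap(-M,0)\big)\le C\Big(1+\frac Mt\Big).
\end{equation}
On $E_2$ the solution is constant. On $E$ we apply part 1 of Proposition
\ref{prop:main}, noting that
\[
\gamma\Big(1+\frac1p\Big)=\frac1{q+1}\cdot\frac1p+\frac q{q+1}\cdot\frac1q\ge s_0.
\]
This proves the estimate on $(-M,0)$. The reflection \eqref{refl} gives it on
$(0,M)$, and joining the two sides adds a constant.
\end{proof}

\subsection{Propagation of the initial regularity}

\begin{lemma}\label{lem:endpoint}
Let $u_0\in BV^s(\R)$ with $s>0$. Then $y\in BV^s(E)$ in each of the following
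cases:
\[
\textup{(i) } \ell>\min g;\qquad
\textup{(ii) } s=1/q\text{ and }g\in C^2;\qquad
\textup{(iii) } \text{\eqref{reg} holds.}
\]
\end{lemma}

\begin{proof}
For $y<y'$ in the range of $y$ we have $\int_y^{y'}b\le\Lambda|v(y')-v(y)|$. So,
for every $\delta>0$, $\max(y,\delta)$ is a Lipschitz function of $v(y)$. By
Proposition \ref{prop:struct},
\begin{equation}\label{trunc}
\max(y,\delta)\in BV^s(E).
\end{equation}
In case (i), $y$ has a positive lower bound, and the proof is complete.

In case (ii) put $\phi=b(y)$ and $\kappa=1$. In case (iii) put
$\phi=\min(y,\delta_0)^\kappa$. In both cases $\phi\le Cy^\kappa$. If $\phi$ has
bounded variation on a subset of $E$, then $y$ is in $BV^s$ on that subset. In
case (ii) this follows from \eqref{nd}. In case (iii) it follows from
\eqref{trunc}, since $y=\phi^{1/\kappa}+\max(y,\delta_0)-\delta_0$.

The function $\sigma\phi$ is non-increasing. Indeed, if $x_i<x_j$ and
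$\phi_j>\phi_i$, then $\phi_j/\phi_i\le b_j/b_i\le\sigma_i/\sigma_j$, where
\eqref{reg} is used in case (iii). Hence $\phi$ has bounded variation on every set
$\{\sigma\ge\sigma_0\}$ with $\sigma_0>0$.

We may therefore assume that $\sigma\to0$ at the right end of $E$. By
\eqref{mono}, $a(y)$ has a limit there, and so $y$ has a limit $y_*\ge0$. If
$y_*>0$, then \eqref{trunc} covers the points where $\sigma$ is small.

If $y_*=0$, let $x_j$ tend to the right end of $E$ in \eqref{onesided}. This gives
$\phi\le C\sigma^\beta$ on $\{\sigma\le1/2\}$, with $\beta=\kappa/(p(q+1))<1$. For
increasing points of this set,
\[
\sum_i(\phi_{i+1}-\phi_i)_+
\le\sum_i\phi_{i+1}\Big(1-\frac{\sigma_{i+1}}{\sigma_i}\Big)
\le C\sum_i\sigma_i^{\beta-1}(\sigma_i-\sigma_{i+1})
\le C\int_0^1\sigma^{\beta-1}\,d\sigma.
\]
Since $\phi$ is bounded, it has bounded variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:noloss}]
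Use part 4 of Proposition \ref{prop:struct} on $E_1$, and case (i) or (iii) of
Lemma \ref{lem:endpoint} on $E$.
\end{proof}

\subsection{General fluxes and $BV^s$ initial data}

\begin{proof}[Proof of Theorem \ref{th:side}]
On $E_1\cap(-M,0)$, estimate \eqref{est} holds for all $0<s'\le s_g$, by
\eqref{direct} and Proposition \ref{prop:struct}. For the set $E$, observe that
\[
\frac{1+\max(s,1/p,1/q)}{q+1}
=\max\Big\{\gamma\Big(1+\frac1p\Big),\ \frac1q,\ \gamma(1+s)\Big\}.
\]
Proposition \ref{prop:main} gives every smaller exponent, which proves part 1. If
$1/p\ge\max(s,1/q)$, the maximum equals $\gamma(1+1/p)$. This exponent is attained
in Proposition \ref{prop:main}, which proves part 2. In part 3 we have $s_-=s$,
and case (ii) of Lemma \ref{lem:endpoint} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\ell>\min f$, the reflected form of Theorem \ref{th:noloss} gives the
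exponent $s$ on $x>0$. Together with Theorem \ref{th:linf}, we get the exponent
$\max(s,s_0)=\min(s_f,s_g)$ on that side.

On $x<0$ we have $s_-\ge s_*$. The inequality is strict if $1/q>\max(s,1/p)$,
because then $s_*\le s_f<1/q$. So Theorem \ref{th:side} gives the first assertion.

For restricted fluxes, $f''$ has a positive lower bound on $[-S,f_-^{-1}(\ell)]$.
Part 1 of Proposition \ref{prop:main} then applies with $p=1$, and gives the
exponent $2\gamma$ on $E$.
\end{proof}

\section{Construction of counter-examples}\label{sec:examples}

As in \cite{AG,GJP}, we construct solutions backward. Our solutions are continuous
on each side and are determined by their traces. In this section $f,g\in C^2$,
$\min f<\min g=\ell$ and $\theta_g=0$. We keep the notation \eqref{abv}.

\begin{proposition}[Backward construction]\label{prop:back}
Let $y\in C([0,1])$ be positive on $[0,1)$ and piecewise affine on compact
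subintervals of $[0,1)$. Assume that, almost everywhere,
\begin{equation}\label{adm}
\Big|\frac d{d\tau}\log a(y(\tau))\Big|\le\frac12,\qquad
(1-\tau)\frac d{d\tau}\log b(y(\tau))\le\frac12.
\end{equation}
Then there is an entropy solution on $\R\times[0,1]$, continuous on each side,
with the following properties. The datum $u_0$ is constant on $x<0$, and on $x>0$
it is a monotone reparametrization of $v(y(\cdot))$. On $(-b(y(0)),0)$, the
profile $u(\cdot,1)$ is a monotone reparametrization of $-y$.
\end{proposition}

The proof is in Appendix \ref{app:back}. We build $y$ on the intervals
$T_j=[1-2^{-j},1-2^{-j-1}]$. We say that $y$ has \emph{$N$ teeth of base $\eta$
and height $h$} on $T_j$ if it goes from $\eta$ to $\eta+h$ and back $N$ times, at
constant speed. This speed is $2^{j+2}Nh$. Hence \eqref{adm} holds on $T_j$
provided that
\begin{equation}\label{teeth}
Nh\,\frac{a'}a\le2^{-j-3}\quad\text{and}\quad Nh\,\frac{b'}b\le\frac18
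\qquad\text{on }[\eta,\eta+h].
\end{equation}
We shall also use the following fact. A sum of unimodal bumps of one sign, with
non-overlapping supports and heights $d_n$, has $TV^{1/r}$ between $\sum d_n^r$
and $2\sum d_n^r$.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\textbf{Case 1: $s_-<s_g$.} This includes the case $s>\max(1/p,1/q)$. Since
$s_-\ge1/q$, we have $s>1/q$. Put $\mu=1/s_f$. Then
\[
1\le\mu<q,\qquad\mu\le p,\qquad 1/s_-=\rho:=\rho(\mu).
\]
Moreover, $\mu<p$ exactly when $s>1/p$.

\emph{The fluxes.} Let $Z\subset[0,\infty)$ consist of $0$ and of a decreasing
sequence in which each term is at least twice the next. The right half of an
interval $I\subset[0,\infty)$ has at most one point of $Z$ in its interior. So $I$
contains an open interval of length $|I|/4$ that misses $Z$, and
\begin{equation}\label{dist}
\int_I\dist(\xi,Z)^{r-1}\,d\xi\ge c_r|I|^r\qquad\text{for }r\ge1.
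\end{equation}
For $r=1$ the integrand is understood to be $1$. Take
$Z=\{0\}\cup\{2^{-n}:n\ge0\}$ and put
\[
b(y)=\int_0^y\big(\dist(\xi,Z)^{q-1}+e^{-1/\xi}\big)\,d\xi,\qquad
g(u)=\int_0^{|u|}b(y)\,dy.
\]
Then $g\in C^2$, and $g''$ vanishes only at $0$. By \eqref{dist}, $g$ satisfies
\eqref{nd}, and $cy^q\le b(y)\le Cy^q$ on $[0,2]$.

Since $g(2y)\ge2g(y)$, inequality \eqref{dist} also holds for the set $g(Z)$. Put
\[
\alpha(w)=1+\int_0^w\dist(\omega,g(Z))^{p-1}\,d\omega.
\]
Let $f$ solve $f'=-\alpha(f)$, $f(0)=0$, on the interval $[v_1,0]$ determined by
$f(v_1)=g(2)$. There $f$ is $C^2$. It satisfies \eqref{nd} by \eqref{dist},
because $|f'|\ge1$. Beyond each endpoint $\bar v$ of this interval, extend $f$ by
$f''(\xi)=f''(\bar v)+|\xi-\bar v|^{p-1}$ if $p>1$, and by
$f''(\xi)=f''(\bar v)$ if $p=1$. The extension is $C^2$, satisfies \eqref{nd},
and has $\min f<0=\min g$. On $[0,2]$ we have
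\[
a(y)=\alpha(g(y))\ge1,\qquad|v'(y)|\le b(y).
\]

\emph{The trace.} Let $k$ run over the powers of $2$, starting from a large one
$k_0$. Put $\eta_k=2^{-k^2}\in Z$, and
\[
\lambda_k=k^{-2}\ \text{ if }\mu<p,\qquad\lambda_k=2^{-k}\ \text{ if }\mu=p.
\]
For a small $\varepsilon>0$, define $h_k>0$ and $N_k$ by
\begin{equation}\label{hk}
(\eta_k^qh_k)^\mu=\lambda_k\Big(\frac{h_k}{\eta_k}\Big)^q,\qquad
N_k=\Big\lfloor\varepsilon\Big(\frac{\eta_k}{h_k}\Big)^q\Big\rfloor.
\end{equation}
The first relation means $(h_k/\eta_k)^{q-\mu}=\eta_k^{\mu(q+1)}/\lambda_k$. Thus
$h_k/\eta_k\to0$, and $h_k$ is bounded below by a fixed power of $\eta_k$.

On each $T_j$ with $k/2<j<k$, let $y$ have $N_k$ teeth of base $\eta_k$ and height
$h_k$. On $T_k$, let $y$ decrease affinely from $\eta_k$ to $\eta_{2k}$. Put
$y=\eta_{k_0}$ before the first tooth, and $y(1)=0$.

We check \eqref{adm}. For large $k$ we have $e^{-1/(2\eta_k)}\le h_k^{q-1}$. So,
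on $[\eta_k,\eta_k+h_k]$,
\[
\frac{b'}b\le Ch_k^{q-1}\eta_k^{-q},\qquad
\frac{a'}a\le\alpha'(g(y))\,b(y)\le C(\eta_k^qh_k)^{p-1}\eta_k^q.
\]
By \eqref{hk}, for large $k$,
\[
N_kh_k\frac{b'}b\le C\varepsilon,\qquad
N_kh_k\frac{a'}a\le C\varepsilon\lambda_k(\eta_k^qh_k)^{p-\mu}
\le C\varepsilon2^{-k}.
\]
So \eqref{teeth} holds if $\varepsilon$ is small and $k_0$ is large. On $T_k$ the
function $y$ decreases, $|y'|\le2^{k+1}\eta_k\to0$, and $a'/a$ is bounded. So
\eqref{adm} holds there too, and Proposition \ref{prop:back} applies.

\emph{The variations.} The function $v(y(\cdot))$ is the sum of a bounded monotone
function and of one bump for each tooth. The bumps of stage $k$ have height at
most $C\eta_k^qh_k$. Since $k$ runs over powers of $2$,
\[
TV^{1/\mu}(u_0)\le C+C\sum_kkN_k(\eta_k^qh_k)^\mu
\le C+C\sum_kk\lambda_k<\infty.
\]
Hence $u_0\in BV^{s_f}\subset BV^s$. On the other hand, by \eqref{hk},
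\[
h_k^\rho=\big((\eta_k^qh_k)^\mu\big)^{\frac1{\mu+1}}
\big((h_k/\eta_k)^q\big)^{\frac\mu{\mu+1}}
=\lambda_k^{\frac1{\mu+1}}(h_k/\eta_k)^q.
\]
So the teeth of stage $k$ contribute to $TV^{1/r}(u(\cdot,1))$ at least
\[
(k/2-1)N_kh_k^r\ge c\,k\,\lambda_k^{\frac1{\mu+1}}h_k^{r-\rho}.
\]
If $\mu<p$ and $r=\rho$, this is at least $c$, and the sum over $k$ diverges. If
$\mu=p$ and $r<\rho$, it is at least $c\,2^{-k+(\rho-r)k^2}$, which tends to
infinity. This proves the theorem in Case 1.

\medskip
\textbf{Case 2: $1/q>\max(s,1/p)$.} Here $s_-=1/q$ and $p>q$. Put
\[
b(y)=1+\sign(y-1)|y-1|^q,\qquad g(u)=\int_0^{|u|}b(y)\,dy,\qquad
f(u)=g(1)-Ku+|u|^{p+1},
\]
with $K$ so large that $\min f<0$. These fluxes are $C^2$ and satisfy \eqref{nd}.
We have $v(1)=0$ and $a(1)=K$. On $[1,1+h]$ with $h\le1$, it follows that
$a'/a\le Ch^{p-1}$ and $b'/b\le qh^{q-1}$.

For $j\ge j_0$, let $y$ have $N_j=\lfloor h_j^{-q}/(8q)\rfloor$ teeth of base $1$
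and height $h_j=2^{-j^2}$ on $T_j$. Put $y=1$ elsewhere. Since $p>q$, condition
\eqref{teeth} holds when $j_0$ is large. We have $\sum N_jh_j^r<\infty$ for every
$r>q$, so $u_0\in BV^s$. But $\sum N_jh_j^q=\infty$, so
$u(\cdot,1)\notin BV^{1/q}(-1,0)$.

\medskip
\textbf{Case 3: all other values.} Now $s_-=s_g$, and nothing is claimed at the
endpoint. The interface plays no role, and the example is of a known type
\cite{CJ,GGJJ}. Take
\[
g(u)=\frac{|u|^{q+1}}{q+1},\qquad f(u)=\frac{|u|^{p+1}}{p+1}-1,\qquad
h_n=\big(n\log^2(n+1)\big)^{-s_g}.
\]
Since $qs_g\ge1$, we have $\sum h_n^q<\infty$. Choose $u_0\ge0$ so that
$g'(u_0)=u_0^q$ is a train of adjacent tents with heights $h_n^q$ and slopes
$\pm1/2$. Its support is bounded, and we place it so far to the left that no wave
from the interface reaches it by time $1$. The characteristics of the train do not
cross before time $2$. So $u(\cdot,1)$ contains a monotone reparametrization of
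$u_0$, which is in $BV^{s_g}\subset BV^s$ but in no $BV^{s'}$ with $s'>s_g$.
\end{proof}

\begin{remark}\label{rem:global}
The example of Case 3 can equally be placed on the right, where it gives the
exponent $s_f$. So $\min(s_f,s_g)$ cannot be exceeded, even for power laws. With
$s=0$, this shows that Theorem \ref{th:linf} is optimal. If $s_*<\min(s_f,s_g)$,
then $s_*=s_-$, and Case 1 shows that Corollary \ref{cor} is optimal, endpoint
included. Finally, if $q>1$, Case 1 with $p=s=1$ gives restricted fluxes and a
$BV$ datum for which $2\gamma$ is not exceeded. In that example $f$ is uniformly
convex, so it satisfies \eqref{nd} for every $p\ge1$.
\end{remark}

\appendix

\section{Inequalities for the singular map}

\begin{lemma}\label{lem:sing}
Let $J$ be a compact interval contained in the convex hull of $y(E)$. Then
\begin{equation}\label{holder}
|J|^{q+1}\le C|v(J)|,\qquad|v(J)|^p\le C|a(J)|,\qquad|J|^q\le C|(\log b)(J)|,
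\end{equation}
and
\begin{equation}\label{key}
|J|^{q+1}\le C\,|v(J)|\;|(\log b)(J)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=[y_1,y_2]$, with midpoint $\bar y$. Note that $y_1>0$ and that all states
involved lie in $[-S,S]$. By \eqref{abv} and the monotonicity of $b$,
\[
\Lambda|v(J)|\ge f(v(y_2))-f(v(y_1))=\int_Jb\ge\tfrac12\,b(\bar y)\,|J|.
\]
By \eqref{nd}, $b(\bar y)-b(y_1)\ge c|J|^q$. Hence
\[
|(\log b)(J)|\ge\log\frac{b(\bar y)}{b(y_1)}
\ge\frac{b(\bar y)-b(y_1)}{b(\bar y)}\ge\frac{c|J|^q}{b(\bar y)}.
\]
Multiplying the two inequalities gives \eqref{key}. Since
$c|J|^q\le b(\bar y)\le\Lambda$, they also give the first and third inequalities
in \eqref{holder}. The second is \eqref{nd} for $f$.
\end{proof}

\section{A level-crossing lemma}

\begin{lemma}\label{lem:cross}
Let $y_0,\dots,y_n$ be real numbers, and let $I_i$ be the closed interval with
endpoints $y_{i-1}$ and $y_i$. There are closed intervals $J_i\subset I_i$ such
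that, for every $r\ge1$,
\begin{equation}\label{cross1}
\sum_i|I_i|^r\le2^{r-1}\Big(\sum_i|J_i|^r+\big(\max_iy_i-\min_iy_i\big)^r\Big),
\end{equation}
and, for every continuous non-decreasing function $G$ on
$[\min_iy_i,\max_iy_i]$,
\begin{equation}\label{cross2}
\sum_i|G(J_i)|\le2\min\Big\{\sum_i\big(G(y_i)-G(y_{i-1})\big)_+,\
\sum_i\big(G(y_{i-1})-G(y_i)\big)_+\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K_i$ be the convex hull of $y_0,\dots,y_i$, and put $J_i=I_i\cap K_{i-1}$.
Then $|I_i|-|J_i|=|K_i|-|K_{i-1}|$. These non-negative numbers add up to $|K_n|$,
which gives \eqref{cross1}.

Take a level in $K_n$ different from all the $y_i$. Suppose that the sequence
crosses it $N_+$ times upward and $N_-$ times downward. The crossings alternate,
so $|N_+-N_-|\le1$. The level belongs to $J_i$ for every crossing except the
first. It therefore belongs to $N_++N_--1\le2\min(N_+,N_-)$ of these intervals.
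Integrating with respect to the atomless measure $dG$ gives \eqref{cross2}.
\end{proof}

\section{Backward construction}\label{app:back}

\begin{proof}[Proof of Proposition \ref{prop:back}]
For $\tau\in[0,1]$ set
\begin{align*}
u&=v(y(\tau))&&\text{on the segment }x=(\tau-t)\,a(y(\tau)),\quad0\le t\le\tau,\\
u&=-y(\tau)&&\text{on the segment }x=-(t-\tau)\,b(y(\tau)),\quad\tau\le t\le1.
\end{align*}
By \eqref{adm}, for fixed $t$ the derivatives of these positions with respect to
$\tau$ are at least $a/2$ and $b/2$. Here $a$ has a positive lower bound, because
$\ell>\min f$, and $b(y(\tau))>0$ for $\tau<1$. So the segments cover the regions
\[
0\le x\le(1-t)\,a(y(1))\qquad\text{and}\qquad-t\,b(y(0))\le x\le0
\]
exactly once. Extend $u$ by the constant $v(y(1))$ on the right, and by $-y(0)$ on
the left.

The function $u$ is continuous on each side. For $t<1$ it is locally Lipschitz on
each side, away from the line $x=(1-t)a(y(1))$. It is constant along segments of
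slope $f'(u)$ on the right and $g'(u)$ on the left. It therefore satisfies the
equation and all entropy equalities on each side away from that line, and also
across the line by continuity. The traces $u^+=v(y(t))$ and $u^-=-y(t)$ have the
same flux, which is at least $\ell$, and $f'(u^+)<0$. So $u$ is a weak solution
and \eqref{iec} holds. The descriptions of $u_0$ and $u(\cdot,1)$ follow from the
definition of $u$.
\end{proof}

\end{document}
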